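# The extension class of a Collino surface, by Stokes' theorem on a triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arimatsu computed the second extension class of the mixed Hodge structure on the fundamental group of a Collino surface, using a higher reciprocity law, a higher period relation and Riemann's constant. We give a short proof that needs none of these. One application of Stokes' theorem shows that the iterated integral defining the class is, modulo integers, the holonomy of an explicit flat line bundle. The same argument reproves Kaenders' formula for a punctured curve.

## 1. Introduction

Let $C$ be a hyperelliptic curve of genus $g\ge 2$, with involution $\iota\colon z\mapsto z'$ and canonical divisor $K_C$. Fix $b\in C$. On the symmetric square $X=C^{(2)}$ consider the curves
$$L=\{z+z' : z\in C\},\qquad C_b=\{z+b : z\in C\}.$$
The *Collino surface* is $V=X\setminus(L\cup C_b)$. Fix any point $p+q\in V$, and let $J$ be the augmentation ideal of $\mathbb Z\pi_1(V,p+q)$.

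Let $H=H^1(C,\mathbb Z)$, and choose a symplectic basis $x_1,y_1,\dots,x_g,y_g$ with $\int_C x_k\wedge y_k=1$. Let $S=\operatorname{Sym}^2H\subset H\otimes H$ be the subgroup generated by the tensors $v\otimes v$. Put
$$v_0=\sum_k (x_k\otimes y_k-y_k\otimes x_k),\qquad K_0=S\oplus\mathbb Zv_0 .$$
The tensor $v_0$ represents the cup product, so it has Hodge type $(1,1)$.

We check in Lemma 2 that $H^1(V,\mathbb Z)=H$, and that $K_0$ lies in the kernel $K$ of the cup product $H\otimes H\to H^2(V,\mathbb Z)$. Hain's theory gives an extension of mixed Hodge structures
$$0\to H^1(V,\mathbb Z)\to (J/J^3)^*\to K\to 0. \tag{1}$$
Its restriction to $K_0$ has a class
$$m_{p+q}\in \operatorname{Ext}_{\rm MHS}(K_0,H)\cong \operatorname{Jac}(\operatorname{Hom}(S,H))\oplus \operatorname{Pic}^0(C),$$
where $\operatorname{Jac}(G)=G_{\mathbb C}/(F^0G_{\mathbb C}+G)$. The $2$-torsion subgroup of the first summand is
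$$\operatorname{Hom}(S,\tfrac12H/H)=\operatorname{Hom}\big(\operatorname{Sym}^2H^1(C,\mathbb F_2),\,H^1(C,\mathbb F_2)\big).$$

**Theorem** (Arimatsu [A, Theorem 1.1]). *We have*
$$m_{p+q}=\big(\alpha,\ \ p'+q'-p-q+(2g-2)b-K_C\big),$$
*where $\alpha$ is the $2$-torsion point given by the $\mathbb F_2$-linear map $v\otimes v\mapsto v$.*

### Previous work

Collino [Co] proved that $\pi_1(V)$ is the integral Heisenberg group. For any curve punctured at $r$ and based at $p$, Kaenders [K] proved that the class attached to $v_0$ is $2g\,r-2p-K_C$. Darmon, Rotger and Sols [DRS] related such classes on curves to the modified diagonal cycle in $C^3$.

The only proof of the Theorem that I know of is Arimatsu's, which extends Kaenders' method. It evaluates an iterated integral of length three on the surface relation modulo $J^4$, obtaining a higher reciprocity law on a twice-punctured curve. It finds the residues in that law from Collino's theorem. It then applies Kaenders' higher period relation to recognize Riemann's constant, and passes from that constant to $K_C$.

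### What is new

The new contribution is a direct proof of the formula for the $\operatorname{Pic}^0$-component. For a loop $\gamma$ in $C$, we apply Stokes' theorem to the triangle
$$(s,t)\longmapsto\gamma(s)+\gamma(t)\in X,\qquad 0\le s\le t\le 1,$$
and to a connection on $\mathcal O_X(L+(g-1)C_b)$. This replaces all the steps just listed. The canonical divisor enters through the Riemann–Hurwitz formula.

The proof works over $\mathbb Z$ and for every $b$ and every $p+q\in V$. It uses no result of [A], [Co], [K] or [DRS]. The component $\alpha$ comes from the shuffle relation, as in [A].

The ingredients have precedents. Viewing an iterated integral as an integral over a simplex in a power of the space goes back to Chen [Ch]. The diagonal and the two axes of $C\times C$ appear in Beilinson's description of the truncated group ring [DG, §3] and in [DRS]. Reducing iterated integrals of harmonic forms modulo $\mathbb Z$ is due to Harris [Har]. A link between length-two integrals and theta line bundles is explained in [H2, §4].

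## 2. Conventions and standard facts

### 2.1. The extension class

If $\gamma^*w_j=f_j(t)\,dt$ for $1$-forms $w_1,w_2$, then by definition
$$\int_\gamma w_1w_2=\iint_{0\le s\le t\le1}f_1(s)f_2(t)\,ds\,dt .$$

We recall Hain's construction [H1]. Let $V$ be the complement of a normal crossing divisor in a smooth projective variety, with $H_1(V,\mathbb Z)$ torsion-free. Then (1) is an exact sequence of mixed Hodge structures. Suppose $\phi_k,\psi_k,\xi$ are smooth $1$-forms on $V$ with at most logarithmic singularities, the $\phi_k,\psi_k$ are closed, and $\sum\phi_k\wedge\psi_k+d\xi=0$. Then
$$I(\gamma)=\int_\gamma\Big(\sum\phi_k\psi_k+\xi\Big)$$
depends only on the homotopy class of the based loop $\gamma$. The rule $\gamma-1\mapsto I(\gamma)$ defines an element of $(J/J^3)^*_{\mathbb C}$ lifting $\sum[\phi_k]\otimes[\psi_k]$. It lies in $F^n$ if each term contains at least $n$ holomorphic differentials $dz$.

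Now suppose $H^1(V,\mathbb Z)=H$ is pure of weight $1$, and $K_0\subset K$ is a Hodge substructure. Let $\mu\mapsto I_\mu$ be a linear lift $K_{0,\mathbb C}\to(J/J^3)^*_{\mathbb C}$ preserving $F$, and let $\lambda\colon K_0\to (J/J^3)^*$ be an integral lift. Carlson's isomorphism [Ca] sends the extension to the class of $I-\lambda$ in $\operatorname{Jac}(\operatorname{Hom}(K_0,H))$. Since $\lambda(\mu)$ takes integer values, the class is represented by the homomorphism $\mu\mapsto\chi_\mu$, where
$$\chi_\mu=(I_\mu \bmod \mathbb Z)\ \in\ \operatorname{Hom}(H_1(V,\mathbb Z),\mathbb C/\mathbb Z)=H_{\mathbb C}/H\qquad(\mu\in K_0). \tag{2}$$

From now on, $\equiv$ means congruence modulo $\mathbb Z$.

### 2.2. Holonomy

Let $M$ be a Hermitian holomorphic line bundle, with Chern connection $\nabla$ and Chern form $c_1(M)$. Write parallel transport around a piecewise smooth loop $c$ as $e^{-2\pi i\,h_M(c)}$, with $h_M(c)\in\mathbb R/\mathbb Z$. This quantity is additive under composition of loops and under tensor products, and it is compatible with pullback.

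If $\sigma$ is a smooth section without zeros on an open set, and $\nabla\sigma=2\pi i\,\eta\otimes\sigma$, then
$$d\eta=-c_1(M),\qquad h_M(c)\equiv\int_c\eta\quad\text{for loops $c$ in that set.}\tag{3}$$
For holomorphic $\sigma$ one has $\eta=\frac1{2\pi i}\partial\log\|\sigma\|^2$.

If $T$ is a smooth map from a triangle, then $T^*M$ is trivial. So (3) and Stokes' theorem give
$$h_M(\partial T)\equiv-\int_Tc_1(M).\tag{4}$$

If $N$ is a Hermitian line bundle on $C$ with zero Chern form, then $h_N$ is a character of $H_1(C,\mathbb Z)$. The standard isomorphism
$$H_{\mathbb C}/(F^1+H)\cong\operatorname{Pic}^0(C)\quad\text{sends $h_N$ to $N$.}\tag{5}$$

*Sign convention.* The normalization (5) agrees with [A] and [K]. Let $A_k,B_k$ be the homology basis dual to $x_k,y_k$. Those papers send $\zeta\in H_{\mathbb C}$ to the divisor class with Abel–Jacobi image
$$\omega\longmapsto\sum_k\Big(\int_{A_k}\omega\int_{B_k}\zeta-\int_{B_k}\omega\int_{A_k}\zeta\Big).$$
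Take a meromorphic section of $N$, with divisor $\sum n_jz_j$. Its form $\eta$ is a differential of the third kind with residues $n_j/2\pi i$, and its periods reduce to $h_N$. With these periods the displayed sum equals $\sum n_j\int^{z_j}\omega$, by the classical bilinear relation [GH, Ch. 2, §2].

## 3. A line bundle on $X$

Let $\pi\colon C\times C\to X$ be the quotient map. Define maps $j_a,\delta\colon C\to X$ by
$$j_a(z)=z+a,\qquad \delta(z)=z+z .$$
It is classical that $j_a$ induces an isomorphism on integral $H_1$ [M].

We identify $H_{\mathbb C}$ with the space of harmonic $1$-forms on $C$. For such a form $v$, let $\tilde v$ be the closed form on $X$ with $\pi^*\tilde v=\mathrm{pr}_1^*v+\mathrm{pr}_2^*v$. It is the Abel–Jacobi pullback of an invariant form on the Jacobian. The map $v\mapsto\tilde v$ preserves types, and $j_a^*\tilde v=v$, $\delta^*\tilde v=2v$. Put
$$\theta=\sum_k\tilde x_k\wedge\tilde y_k,\qquad M=\mathcal O_X\big(L+(g-1)C_b\big).$$
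The form $\theta$ is real and closed. It has type $(1,1)$ because $v_0$ does. Let $W$ be the sum of the fixed points of $\iota$.

**Lemma 1.** *The form $\theta$ represents the Chern class of $M$ in $H^2(X,\mathbb R)$. Moreover,*
$$j_a^*M\cong\mathcal O_C\big(a'+(g-1)b\big),\qquad \delta^*M\cong\mathcal O_C\big(W+(2g-2)b\big).$$

*Proof.* We have $\pi^*L=\Gamma$, the graph of $\iota$, and $\pi^*C_b=Y:=\{b\}\times C+C\times\{b\}$. Restricting to $C\times\{a\}$ and to the diagonal $\Delta$ gives the two isomorphisms. Here $\Gamma$ meets $\Delta$ transversally, since $\iota$ has derivative $-1$ at its fixed points.

View $H\otimes H$ inside $H^2(C\times C)$ by the Künneth formula. The class of the diagonal is $[\Delta]=[Y]-v_0$. Since $\iota^*=-1$ on $H$, applying $(1\times\iota)^*$ gives
$$[\Gamma]=[Y]+v_0.\tag{6}$$
Expanding the definition of $\theta$, we get
$$\pi^*[\theta]=g[Y]+v_0=[\Gamma]+(g-1)[Y].$$
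This proves the first claim, because $\pi^*$ is injective on real cohomology. ∎

By Lemma 1 and the $\partial\bar\partial$-lemma [GH, Ch. 1, §2], the bundle $M$ has a Hermitian metric with Chern form $\theta$. Fix one. Let $\sigma$ be the section of $M$ with divisor $L+(g-1)C_b$, and set
$$\eta=\tfrac1{2\pi i}\,\partial\log\|\sigma\|^2 .$$
This is a $(1,0)$-form on $V$ with logarithmic singularities along $L\cup C_b$. By (3), $d\eta=-\theta$.

The smooth curves $L$ and $C_b$ satisfy $L\cdot C_b=\deg j_b^*L=1$, so they cross normally. The next lemma completes the verification that §2.1 applies.

**Lemma 2.** *The map $H_1(V,\mathbb Z)\to H_1(X,\mathbb Z)$ is an isomorphism, so $H^1(V,\mathbb Z)=H$ as Hodge structures. Moreover $K_0\subset K$.*

*Proof.* The homology sequence of $(X,V)$ and the duality $H_k(X,V)\cong H^{4-k}(L\cup C_b)$ give an exact sequence
$$H_2(X,\mathbb Z)\to\mathbb Z^2\to H_1(V,\mathbb Z)\to H_1(X,\mathbb Z)\to0 .$$
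The first map is $Z\mapsto(Z\cdot L,\,Z\cdot C_b)$. It sends $j_q(C)$ to $(1,1)$. By (6), it sends the torus $\pi_*(A_1\times B_1)$ to $(1,0)$. So it is onto, which proves the first claim.

Since $H_1(V,\mathbb Z)$ is free, $H^2(V,\mathbb Z)$ is torsion-free. Vanishing of cup products can therefore be tested with forms. Now $\tilde v\wedge\tilde v=0$, and $2\theta=-2\,d\eta$ is exact on $V$. Hence $v\otimes v$ and $v_0$ lie in $K$. ∎

## 4. Proof of the Theorem

Define a linear lift of $K_{0,\mathbb C}$ by
$$I_\mu=\int\sum_j\tilde v_j\tilde w_j\quad\text{for }\mu=\sum_j v_j\otimes w_j\in S_{\mathbb C},\qquad\quad I_{v_0}=\int\Big(\sum_k(\tilde x_k\tilde y_k-\tilde y_k\tilde x_k)+2\eta\Big).$$
These satisfy the condition of §2.1, because $\sum\tilde v_j\wedge\tilde w_j=0$ for symmetric $\mu$, and $2\theta+2\,d\eta=0$. The lift preserves $F$, because $v\mapsto\tilde v$ preserves types, $v_0$ has type $(1,1)$, and $\eta$ has type $(1,0)$.

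Let $\gamma\colon[0,1]\to C\setminus\{b,q'\}$ be a smooth loop based at $p$. Then $j_q\gamma$ is a loop in $V$ based at $p+q$. Every class in $H_1(V,\mathbb Z)=H_1(C,\mathbb Z)$ arises in this way, so it suffices to evaluate the characters (2) on these loops.

**The first component.** For $v\in H$ the number $n=\int_\gamma v$ is an integer, so
$$I_{v\otimes v}(j_q\gamma)=\int_\gamma vv=\frac{n^2}2\equiv\frac n2 .$$
Thus $\chi_{v\otimes v}=v/2$ in $H_{\mathbb C}/H$. This says that the first component is $\alpha$.

**The second component.** By (3),
$$I_{v_0}(j_q\gamma)\equiv\int_\gamma\sum_k(x_ky_k-y_kx_k)+2h_M(j_q\gamma).\tag{7}$$
Consider the triangle
$$T\colon\{0\le s\le t\le1\}\to X,\qquad T(s,t)=\gamma(s)+\gamma(t),$$
oriented by $ds\wedge dt$. It may meet $L\cup C_b$. This causes no difficulty, since $M$ and its connection are smooth on all of $X$.

Write $\gamma^*x_k=e_k(t)\,dt$ and $\gamma^*y_k=f_k(t)\,dt$. Then
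$$\begin{aligned}T^*\theta&=\sum_k\big(e_k(s)\,ds+e_k(t)\,dt\big)\wedge\big(f_k(s)\,ds+f_k(t)\,dt\big)\\&=\sum_k\big(e_k(s)f_k(t)-f_k(s)e_k(t)\big)\,ds\wedge dt .\end{aligned}$$
So the iterated integral on the right of (7) is exactly $\int_T\theta$.

The boundary of the triangle runs through $(0,0)$, $(1,1)$, $(0,1)$ and back to $(0,0)$. Its image is the loop $\delta\gamma$, followed by the loop $j_p\gamma$ traversed backwards twice. Hence (4) gives
$$\int_\gamma\sum_k(x_ky_k-y_kx_k)=\int_T\theta\equiv2h_M(j_p\gamma)-h_M(\delta\gamma).\tag{8}$$
Combining (7) and (8),
$$\chi_{v_0}=h_N,\qquad\text{where}\quad N=j_p^*M^{2}\otimes j_q^*M^{2}\otimes\delta^*M^{-1}.$$
The Chern form of $N$ is $(2+2-4)\sum_k x_k\wedge y_k=0$. By (5), the second component of $m_{p+q}$ is therefore the class of $N$.

By Lemma 1, $N$ is the line bundle of the divisor
$$2p'+2q'+(2g-2)b-W .$$
The Riemann–Hurwitz formula for the double cover $C\to\mathbb P^1$ gives $W\sim K_C+(p+p')+(q+q')$. Therefore
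$$N\cong\mathcal O_C\big(p'+q'-p-q+(2g-2)b-K_C\big).$$
This proves the Theorem. ∎

## 5. Two complements

Neither statement below was used in the proof.

### 5.1. The index of $K_0$

Arimatsu also shows that $K_0$ has index $2$ in $K$, with both summands primitive. His proof uses Collino's theorem and a result of Sandling and Tahara on augmentation quotients. The statement follows directly from (6).

Put $u=\sum_k x_k\otimes y_k$. Then $u\in K$, since $\theta$ is exact on $V$. Conversely, let $\mu\in K$, and let $c\in H^2(X,\mathbb R)$ be its cup product on $X$. Since $c$ vanishes on $V$, it is a linear combination of $[L]$ and $[C_b]$. The $H\otimes H$-component of $\pi^*c$ is $\mu-\mu^{t}$, where $\mu^t$ is the transpose of $\mu$.

By (6), it follows that $\mu-\mu^{t}=nv_0$ for some $n$. This $n$ is an integer because $v_0$ is primitive. Thus $\mu-nu$ is symmetric, and $K=S\oplus\mathbb Zu$. Since $2u-v_0\in S$, the index of $K_0$ is $2$. Both $S$ and $\mathbb Zv_0$ are primitive in $H\otimes H$, hence in $K$.

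### 5.2. Kaenders' formula

**Proposition** (Kaenders [K]). *Let $C$ be any compact Riemann surface of genus $g\ge1$, and let $p\ne r$ be points of $C$. For $\pi_1(C\setminus\{r\},p)$, the restriction of the extension (1) to $\mathbb Zv_0$ has class $2g\,r-2p-K_C$.*

*Proof.* Give $Q=\mathcal O_C(g\,r)$ a metric with Chern form $\sum_k x_k\wedge y_k$. Using its canonical section as in (7), we get
$$\chi_{v_0}(\gamma)\equiv\int_\gamma\sum_k(x_ky_k-y_kx_k)+2h_Q(\gamma).$$
Let $Y=\{r\}\times C+C\times\{r\}$ and $P=\mathcal O_{C\times C}((g+1)Y-\Delta)$. The Chern class of $P$ is $g[Y]+v_0$, so $P$ has a metric with Chern form
$$\sum_k(\mathrm{pr}_1^*x_k+\mathrm{pr}_2^*x_k)\wedge(\mathrm{pr}_1^*y_k+\mathrm{pr}_2^*y_k).$$
Apply (4) to $P$ and the triangle $(s,t)\mapsto(\gamma(s),\gamma(t))$. As in (8), this shows that $\chi_{v_0}$ is the holonomy character of
$$Q^2\otimes P|_{C\times\{p\}}\otimes P|_{\{p\}\times C}\otimes (P|_\Delta)^{-1}.$$
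The Chern form of this bundle is $(2+1+1-4)\sum_k x_k\wedge y_k=0$. Since $\mathcal O(-\Delta)|_\Delta\cong\mathcal O_C(K_C)$, its divisor class is
$$2g\,r+2\big((g+1)r-p\big)-\big(2(g+1)r+K_C\big)=2g\,r-2p-K_C .$$
Now apply (5). ∎

## References

[A] D. Arimatsu, *The mixed Hodge structure on the fundamental groups of the Collino surfaces*, arXiv:2604.14742 (2026).

[Ca] J. A. Carlson, *Extensions of mixed Hodge structures*, Journées de Géométrie Algébrique d'Angers, Sijthoff and Noordhoff, 1980, 107–128.

[Ch] K.-T. Chen, *Iterated path integrals*, Bull. Amer. Math. Soc. 83 (1977), 831–879.

[Co] A. Collino, *The fundamental group of the open symmetric product of a hyperelliptic curve*, Geom. Dedicata 178 (2015).

[DG] P. Deligne and A. B. Goncharov, *Groupes fondamentaux motiviques de Tate mixte*, Ann. Sci. École Norm. Sup. 38 (2005), 1–56.

[DRS] H. Darmon, V. Rotger and I. Sols, *Iterated integrals, diagonal cycles and rational points on elliptic curves*, Publ. Math. Besançon (2012), no. 2, 19–46.

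[GH] P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[H1] R. Hain, *The geometry of the mixed Hodge structure on the fundamental group*, Proc. Sympos. Pure Math. 46, Part 2 (1987), 247–282.

[H2] R. Hain, *Iterated integrals and algebraic cycles: examples and prospects*, arXiv:math/0109204.

[Har] B. Harris, *Harmonic volumes*, Acta Math. 150 (1983), 91–123.

[K] R. H. Kaenders, *The mixed Hodge structure on the fundamental group of a punctured Riemann surface*, Proc. Amer. Math. Soc. 129 (2001), 1271–1281; arXiv:math/9902003.

[M] I. G. Macdonald, *Symmetric products of an algebraic curve*, Topology 1 (1962), 319–343.
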